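# CRITICAL BEHAVIOUR OF SYSTEMS WITH LONG-RANGE CORRELATED QUENCHED DEFECTS BEYOND TWO LOOPS

Claude

*Autonomous unpublished manuscript*

**Abstract**

The $m$-vector model with Gaussian random-temperature disorder correlated as $|{\bf x}|^{-a}$ is shown to be a limit of a local $\phi^4$ theory, in all orders of the expansion in $\varepsilon=4-d$ and $\delta=4-a$. Its renormalization therefore requires no Feynman integrals beyond those of the pure model. The $\beta$ functions are obtained in the three-loop approximation. The exponent $\eta$ is found to fourth order for arbitrary $m$, two orders beyond the two-loop result. Directly in three dimensions, to first order in $1/m$ and $a-2$, the exponents are $\eta=(a-2)/8$ and $z=2+12/(\pi^2m)-(a-2)/2$.

---

The critical behaviour of pure systems, and of systems with uncorrelated point defects, is known in high orders of perturbation theory. Much less is known when the defects are correlated over large distances. The disorder vertex then contains a non-integer power of momentum, and the usual tables of diagrams cannot be applied to it directly.

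The basic model is due to Weinrib and Halperin (WH) [1]. They let the correlations of the local transition temperature decay as $|{\bf x}|^{-a}$, found a long-range (LR) disorder fixed point (FP) in the one-loop approximation, and conjectured that $\nu=2/a$ at this FP. Honkonen and Nalimov [2] proved this relation in all orders. The one-component case was studied further in [3] and the dynamics in [4]. Prudnikov and Fedorenko [5] renormalized the three-dimensional model in the two-loop approximation, and the integrals of that approach were analysed in [6]. For the Ising model with $a=2$, ref. [5] gives $\nu=0.7155$, in conflict with [2], and $\eta=-0.0205$. The simulation of Ballesteros and Parisi [7] gives $\nu=1.012(16)$ and $\eta=0.043(4)$.

Since $\nu$ is fixed, the static exponent which remains to be calculated is $\eta$. The treatments of this $\phi^4$ model known to us stop at two loops. Here we go further by replacing the disorder with the energy density of many auxiliary critical fields. Auxiliary critical systems have been used before to generate correlated disorder in simulations [8], and Gaussian factorization for a large number of fields is standard. The new step is to use them to identify the whole $\varepsilon,\delta$-expansion with the ordinary $\varepsilon$-expansion of a multicomponent theory. The general renormalization-group (RG) functions of such theories are known to six loops [9–11]. All statements below refer to replica-symmetric perturbation theory with Gaussian disorder.

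We write the replicated WH Hamiltonian as

$$
H=\sum_{\alpha=1}^n\int d^dx\Big[\tfrac12(\nabla\phi_\alpha)^2+\tfrac12\tau\phi_\alpha^2+\tfrac u8(\phi_\alpha^2)^2\Big]-\tfrac18\int d^dx\,d^dy\,g({\bf x}-{\bf y})\,\phi^2({\bf x})\phi^2({\bf y}). \tag{1}
$$

Here $\phi_\alpha$ has $m$ components, $\phi^2=\sum_\alpha\phi_\alpha^2$ and $n\to0$. In momentum space $g(q)=g_0+g_1q^{a-d}$. We compare (1) with the local theory whose potential is

$$
V=\tfrac12\tau\phi^2+\tfrac u8\sum_{\alpha=1}^n(\phi_\alpha^2)^2+\tfrac v8(\phi^2)^2+\tfrac t4\,\phi^2\sum_{c=1}^M\chi_c^2+\tfrac s8\sum_{c=1}^M(\chi_c^2)^2 , \tag{2}
$$

where each $\chi_c$ is a massless $k$-component field. Couplings are measured in units of $16\pi^2$, and short-range (SR) disorder corresponds to $v<0$. We take $n\to0$ and then $M\to\infty$ at fixed

$$
X=Mk\,t^2 .
$$

The equivalence of (1) and (2) follows in three steps.

First, divide the lines of a graph into connected clusters of $\phi$ lines and of $\chi$ lines. A $\phi$ cluster without external legs contains a factor $n$ and vanishes. Hence the $\chi_c$ remain independent $O(k)$ models, and no coupling between them is generated. A $\chi$ cluster without external legs, attached at $j$ vertices $t$, has the weight $Mt^j\propto M^{1-j/2}$. For $j=1$ it is a massless tadpole and equals zero. For $j\ge3$ it disappears as $M\to\infty$. The clusters with $j=2$ sum to the connected function $\Pi(q)=\langle\chi_1^2\chi_1^2\rangle(q)/k$. Thus the graphs for the correlation functions of $\phi$ are exactly those of (1), with

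$$
g(q)=-v+\tfrac14X\,\Pi(q). \tag{3}
$$

Second, put $s$ at the $O(k)$ FP, whose correlation-length exponent is $\nu_k$. The renormalized $\Pi$ obeys the usual inhomogeneous RG equation $(q\partial_q+d-a)\Pi=-c$, where $a=2(d-1/\nu_k)$ and $c=4+O(\varepsilon)$. If $\mu$ is the renormalization scale, its solution is

$$
\Pi(q)=\Pi(\mu)+c\,\frac{(q/\mu)^{a-d}-1}{d-a}. \tag{4}
$$

So (3) has the WH form. The couplings $(v,X)$ are related invertibly to $g(\mu)$ and $(d-a)g_1$, and $X>0$ corresponds to a positive tail of $g({\bf x})$.

The FP value of $s$ is substituted here only into finite quantities. Indeed, we may renormalize the $\chi$ clusters first and then subtract the remaining divergences at fixed external momenta. These divergences belong to the two-point function, the four-point function and the $\phi^2$ insertion. The subtracted integrals converge and depend on $\chi$ only through $g(q)$, so they are the renormalized integrals of (1). The passage to minimal subtraction is a change of couplings without poles and does not affect the exponents.

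Third, we eliminate $k$. Put

$$
\sigma=(k+2)s,\qquad D=\delta/2,\qquad E=\varepsilon-\delta/2,\qquad R=DE .
$$

A surviving cluster with $p$ vertices $s$ has at most $p+1$ index loops. Its weight is therefore $X$ times a polynomial of degree $p$ in $\sigma$ and $s$, and the equivalence extends order by order to real $k$. The FP condition and the relation $E=2-1/\nu_k$ read $\varepsilon=\sigma+6s+\dots$ and $E=\sigma-\frac52\sigma s+\dots$. Their linear part is non-degenerate, so they can be inverted in all orders:

$$
s=\tfrac16D+\dots,\qquad \sigma=E+\tfrac5{12}R+\dots \tag{5}
$$

Thus $\varepsilon$ and $\delta$ are independent variables, and the equivalence is established. The line $\delta=2\varepsilon$, which contains the important case $d=3$, $a=2$, is already obtained with free fields $\chi$.

The same counting determines $\beta_X$. In a surviving graph for $t$, the cluster carrying the external $\chi$ legs is attached at one vertex only. The graph then factorizes into corrections to $\phi^2$ and to $\chi^2$, and $\beta_t/t=-\varepsilon+E+\gamma_\tau$. Here $\gamma_\tau=\beta_\tau/\tau$ equals $2-1/\nu$ at a FP. Consequently

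$$
\beta_X=X(2\gamma_\tau-\delta), \tag{6}
$$

which reproduces the result $\nu=2/a$ of [2] whenever $X^*\ne0$.

For the other functions we use the minimal-subtraction results for a general scalar potential [9,10]; see equations (4.1) and (4.2) of [10]. Numerical subscripts on $V$ denote field derivatives and are summed when repeated, and $\zeta=\zeta(3)$. Apart from the classical term, at $\chi=0$,

$$
\begin{aligned}
\beta_V={}&\tfrac12V_{12}V_{12}-\tfrac12V_{12}V_{134}V_{234}+\tfrac14G_1-\tfrac3{16}G_2+2G_3-\tfrac14G_4-\tfrac18G_5+\tfrac12\zeta G_6+\tfrac12\gamma_\phi\,\phi\cdot\partial_\phi V,\\
\gamma_\phi={}&\tfrac16S_2-\tfrac18S_3-\tfrac5{32}S_{41}-\tfrac5{48}S_{42}+\tfrac{13}{48}S_{43}+\tfrac23S_{44}.
\end{aligned} \tag{7}
$$

At a FP $\gamma_\phi=\eta$. The contractions $G$ and $S$ are defined in (8) below, where a factor $\delta_{ij}$ is removed from each $S$.

Let $Q$ be the quartic part of $V$ at $\chi=0$, and put

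$$
A=(m+2)u+2v,\quad B=6u+10v,\quad F=\tfrac18(\phi^2)^2,\quad Y=\tau\phi^2+12Q,\quad b=\tfrac12Q_{12}Q_{12}.
$$

Then $Q_{ij11}=A\delta_{ij}$, and $b$ is obtained from $Q$ by the replacements $u\to u(A+B)$, $v\to v(2A+4v)$.

We must list the ways of marking lines as $\chi$ lines such that every cluster has exactly two vertices $t$. At this order a cluster is either a chain of one, two or three bubbles, with weight $X$, $X\sigma$ or $X\sigma^2$, or it has two vertices $s$ contracted as in $S_2$, with weight $3X\sigma s$. In $G_4$, for example, either double line may be a $\chi$ bubble, which gives $XAY$ twice, or both may be, which gives $X\sigma Y$. The complete list of terms containing $X$ is

$$
\begin{array}{ll}
V_{12}V_{12}: & 2XF\\
V_{12}V_{134}V_{234}: & XY\\
G_1=V_{12}V_{34}V_{1356}V_{2456}: & X(2b+\tau A\phi^2+6\sigma sF)\\
G_2=V_{12}V_{23}V_{1456}V_{3456}: & 3X(2b+\tau A\phi^2+2\sigma sF)\\
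G_3=V_{12}V_{134}V_{456}V_{2356}: & X(4b+\tau A\phi^2)\\
G_4=V_{12}V_{134}V_{256}V_{3456}: & X(2A+\sigma)Y\\
G_5=V_{134}V_{234}V_{156}V_{256}: & 16Xb+8X^2F\\
G_6=V_{123}V_{145}V_{246}V_{356}: & 0\\
S_2=V_{i123}V_{123j}: & 3X\\
S_3=V_{i123}V_{2345}V_{145j}: & X(2A+\sigma)\\
S_{41}=V_{i123}V_{2345}V_{4567}V_{167j}: & X(3A^2+2A\sigma+\sigma^2)\\
S_{42}=V_{i123}V_{3456}V_{4567}V_{127j}: & X(4\Lambda_2+3X+6\sigma s)\\
S_{43}=V_{i123}V_{2456}V_{3457}V_{167j}: & X(\Lambda_2+3\sigma s)\\
S_{44}=V_{i123}V_{1245}V_{3467}V_{567j}: & X(2\Lambda_2+X).
\end{array} \tag{8}
$$

At $X=0$ the six quantities $S$ equal $\Lambda_2,\Lambda_3,\Lambda_4,\Lambda_2^2,C,C$ respectively, where

$$
\begin{aligned}
\Lambda_2&=3(m+2)(u^2+2uv)+6v^2,\\
\Lambda_3&=(m+2)[(m+8)(u^3+3u^2v)+24uv^2]+16v^3,\\
\Lambda_4&=(m+2)[(m^2+6m+20)(u^4+4u^3v)+24(m+5)u^2v^2+80uv^3]+40v^4,\\
C&=(m+2)[(5m+22)(u^4+4u^3v)+12(2m+11)u^2v^2+88uv^3]+44v^4 .
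\end{aligned} \tag{9}
$$

Substituting (8) into (7), we obtain the RG functions of the WH model in three loops, and $\gamma_\phi$ in four:

$$
\begin{aligned}
\beta_u&=u\Big[-\varepsilon+U-5X-\tfrac{13}4X(2A+\sigma)+\tfrac{43}8X(A+B)\Big],\\
\beta_v&=v(-\varepsilon+W)+X\Big[1-5v-\tfrac{13}4v(2A+\sigma)+\tfrac{43}4v(A+2v)+\tfrac38\sigma s-X\Big],\\
\gamma_\tau&=T-\tfrac12X+\tfrac18X(17A-5\sigma),\\
\gamma_\phi&=\tfrac16\Lambda_2-\tfrac18\Lambda_3-\tfrac5{32}\Lambda_4-\tfrac5{48}\Lambda_2^2+\tfrac{15}{16}C\\
&\quad+X\Big[\tfrac12-\tfrac18(2A+\sigma)-\tfrac5{32}(3A^2+2A\sigma+\sigma^2)+\tfrac{19}{16}\Lambda_2+\tfrac{17}{48}X+\tfrac3{16}\sigma s\Big].
\end{aligned} \tag{10}
$$

They are completed by (5) and (6). The functions $T$, $W$ and $U$ are those of the model with SR disorder:

$$
\begin{aligned}
T={}&A-\tfrac56\Lambda_2+\tfrac18A\Lambda_2+\tfrac{27}8\Lambda_3,\\
W={}&2T+v\Big[4-12A-8v+\tfrac{21}2\Lambda_2+7A^2+72Av+24v^2+24\zeta(\Lambda_2+2Av+v^2)\Big],\\
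U={}&A+B-3(3m+14)u^2-2(11m+58)uv-82v^2\\
&+\Big[\tfrac{33m^2+922m+2960}8+12(5m+22)\zeta\Big]u^3+\Big[\tfrac{18m^2+781m+2738}2+48(5m+22)\zeta\Big]u^2v\\
&+\Big[\tfrac{1591m+7184}4+288(m+5)\zeta\Big]uv^2+(821+672\zeta)v^3 .
\end{aligned} \tag{11}
$$

For $m=1$ they coincide with the functions of [12], whose couplings $(u,v)$ are our $(3v,3u)$.

The LR FP is defined by $\beta_u=\beta_v=0$ and $\gamma_\tau=D$, with $u\neq0$. From now on all couplings are taken at this FP. The quantities $u,v,D,E$ are of first order, and $X,R$ of second order.

As in the analysis of general multicomponent models [13], it is convenient to use invariant combinations of the FP equations. The conditions that $A$, $\Lambda_2$ and $\Lambda_3$ do not flow are, through fourth order,

$$
\begin{aligned}
\varepsilon A={}&A^2+2\Lambda_2+2X-2A\Lambda_2-4\Lambda_3+(2\eta-6X)A+\tfrac18A^2\Lambda_2+7A\Lambda_3-\tfrac74\Lambda_2^2\\
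&-3\Lambda_4+(16+12\zeta)C+X\Big[\tfrac{43}8(A^2+2\Lambda_2)-3A(2A+\sigma)+\tfrac34\sigma s-2X\Big],\\
\varepsilon\Lambda_2={}&3\Lambda_3+3AX-6C+(2\eta-6X)\Lambda_2,\\
\varepsilon\Lambda_3={}&\Lambda_4+2C+X(A^2+2\Lambda_2).
\end{aligned} \tag{12}
$$

At each order the equation $\gamma_\tau=D$ gives $A$, and (12) gives $\Lambda_2$, $\Lambda_3$ and $\Lambda_4$. Using (5) and $D^2=\varepsilon D-R$, we find

$$
\begin{aligned}
A&=D+\tfrac5{12}R-\tfrac13X-R\big(\tfrac19\varepsilon+\tfrac1{16}D\big)+X\big(\tfrac{19}{18}\varepsilon+\tfrac34D\big),\\
\Lambda_2&=\tfrac12R-X+\varepsilon\big(\tfrac{13}{24}R-\tfrac56X\big)+\varepsilon^2\big(\tfrac59R-\tfrac{19}{36}X\big)+\tfrac7{32}R^2-\tfrac72RX+\tfrac{27}4X^2-(7+6\zeta)C,\\
\Lambda_3&=\varepsilon\big(\tfrac16R-\tfrac13X\big)-DX+\varepsilon^2\big(\tfrac{13}{72}R-\tfrac5{18}X\big)-\tfrac1{36}R^2+\tfrac{19}{36}RX-\tfrac{13}9X^2+2C,\\
\Lambda_4&=\varepsilon^2\big(\tfrac16R-\tfrac13X\big)-2\varepsilon DX+2X^2-2C .
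\end{aligned} \tag{13}
$$

Here $A$ is given through third order and the other quantities through fourth order. Insertion into $\gamma_\phi$ gives our main formula:

$$
\boxed{\;\eta=\frac R{12}+\frac X3+\varepsilon\Big(\frac{5R}{72}-\frac{2X}9\Big)+\varepsilon^2\Big(\frac{19R}{432}-\frac{17X}{108}\Big)+\frac{R^2+17RX+10X^2}{72}-\Big(\frac16+\zeta\Big)C\;} \tag{14}
$$

The omitted terms are of fifth order in $\varepsilon$ and $\delta$.

It remains to find $X$ and $C$. With $u=(B-10v)/6$, $(m+2)u=A-2v$ and $A$ from (13), the equations $\beta_v=0$ and $\beta_u=0$ give

$$
\begin{aligned}
X={}&-v(D-E+4v)+4v^2(2D+E-2v)+\tfrac1{16}vR(D-E)-v^2(6D^2+4R-3E^2)\\
&-v^3(17D+15E)+20v^4-12\zeta v^2\big[R+2v(3D-E)+10v^2\big],\\
B={}&E+\tfrac{13}{12}R+\tfrac23E^2+v\big(\tfrac53D+E\big)-\tfrac{20}3v^2+E\big(\tfrac{10}9D^2+\tfrac7{16}R+\tfrac16E^2\big)\\
&+v\big(\tfrac{19}{18}D^2+\tfrac{125}{36}R+\tfrac{55}{12}E^2\big)-\tfrac{95}9v^2(4D+E)-\tfrac{136}9v^3\\
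&-\tfrac13\zeta\big[E^2(5D+2E)+2vE(10D-11E)+4v^2(41D+8E)+168v^3\big].
\end{aligned} \tag{15}
$$

The number of components enters only through the identity

$$
2(5m+4)\,v=(m+2)B-6A . \tag{16}
$$

In the lowest order this gives the FP of WH,

$$
u=\frac{3\delta-\varepsilon}{5m+4},\qquad v=\frac{2(m+2)\varepsilon-(m+8)\delta}{4(5m+4)},
$$

which is sufficient for $C$. Two iterations of (16) give $v$ to third order, and hence $X$ and $\eta$ to fourth order. The resulting coefficients for the Ising, XY and Heisenberg models are listed in table 1. The remaining static exponents follow from the scaling laws; for example, $\gamma=2(2-\eta)/a$ and $\beta=(d-2+\eta)/a$.

When $X=0$, the LR FP meets the pure or the SR-disorder FP, and (14) must reduce to known series. For the pure Ising model, $C=\varepsilon^4/81$ and

$$
D=\tfrac13\varepsilon+\tfrac{19}{162}\varepsilon^2+\big(\tfrac{937}{17496}-\tfrac4{27}\zeta\big)\varepsilon^3 .
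$$

Then (14) gives the known four-loop result

$$
\eta=\tfrac1{54}\varepsilon^2+\tfrac{109}{5832}\varepsilon^3+\big(\tfrac{7217}{629856}-\tfrac4{243}\zeta\big)\varepsilon^4 .
$$

For the SR-disordered Ising model, the series for $\nu$ in [12] corresponds to $D=0.33646\,\varepsilon^{1/2}-0.12313\,\varepsilon+0.22292\,\varepsilon^{3/2}$. Substitution into table 1 gives $\eta=-0.00943\,\varepsilon+0.03494\,\varepsilon^{3/2}-0.04486\,\varepsilon^2$, in agreement with [12].

The terms linear in $X$ can be tested by an independent calculation at large $m$, which also gives controlled results directly for $d=3$. In the $1/m$ expansion of the pure model, the field conjugate to $\phi_\alpha^2$ has a propagator $\Delta(q)\propto q^\varepsilon/m$. Let $\eta_0$ be the pure exponent at order $1/m$, which equals $8/(3\pi^2m)$ for $d=3$. At this order $1/\nu-(d-2)$ consists of two parts [14]. The graphs with one line $\Delta$ give $4\eta_0/\varepsilon$. The graph with two lines ending on a closed $\phi$ loop gives $2d(d-3)\eta_0/\varepsilon$.

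At $n=0$, disorder adds to the propagator a term proportional to $-g(q)\Delta(q)^2$, the same for all pairs of replicas. Its LR part behaves as $q^{\varepsilon+2E}$. For $E=O(1/m)$ the leading-order propagator is therefore $\Delta(q)(\delta_{\alpha\beta}+\rho)$, with $\rho<0$. The graphs with one line acquire the factor $1+\rho$. The graph with two lines acquires the factor $\sum_\beta(\delta_{\alpha\beta}+\rho)^2=1+2\rho$. Since $1/\nu=a/2=d-2+E$, we have

$$
\eta=(1+\rho)\eta_0,\qquad \varepsilon E=\big[4(1+\rho)+2d(d-3)(1+2\rho)\big]\eta_0 .
$$

Eliminating $\rho$ gives, to first order in $E$ and $1/m$ and without expansion in $\varepsilon$,

$$
\eta=\frac{\varepsilon E+2d(d-3)\eta_0}{4(d^2-3d+1)} . \tag{17}
$$

With $\eta_0=(\varepsilon^2/2m)(1-\frac14\varepsilon-\frac5{16}\varepsilon^2+\dots)$, the expansion of (17) is

$$
\eta=\varepsilon E\Big(\frac1{20}+\frac\varepsilon{20}+\frac{\varepsilon^2}{25}\Big)+\frac{\varepsilon^2}{5m}\Big(1-\frac\varepsilon2-\frac{9\varepsilon^2}{20}\Big)+\dots \tag{18}
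$$

In the same limit (9), (15) and (16) give $C=0$, $X=-\varepsilon v$ and

$$
v=\frac{E\,(1+\frac{13}{12}\varepsilon+\frac{10}9\varepsilon^2)-6\varepsilon/m}{10-\frac53\varepsilon-\frac{19}{18}\varepsilon^2}.
$$

With these values, (14) reproduces all six coefficients of (18).

The large-$m$ calculation also determines $z$ for purely relaxational dynamics. The disorder line carries no frequency. In its self-energy graph the external frequency therefore acts as a mass on the open $\phi$ line, and only the graphs with one line contribute. They give $z=z_0-4\rho\eta_0/\varepsilon$, where the pure exponent is $z_0=2+\eta_0/2$ for $d=3$ [15]. Thus, in three dimensions and up to terms of second order in $1/m$ and $a-2$,

$$
\eta=\frac{a-2}8,\qquad z=2+\frac{12}{\pi^2m}-\frac{a-2}2 . \tag{19}
$$

By (6), the flow of the disorder is $\beta_\rho=\rho\,[a-2-8(1+\rho)\eta_0]$. This FP is consequently physical and stable for $a<2+64/(3\pi^2m)$, in accordance with the WH criterion.

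For $m=1,2,3$ the series must be summed. Table 2 gives the Padé estimate

$$
\eta\approx\eta^{(2)}+\frac{(\eta^{(3)})^2}{\eta^{(3)}-\eta^{(4)}}
$$

at $\varepsilon=1$, where $\eta^{(l)}$ is the term of order $l$. For the Ising model on the line $\delta=2\varepsilon$,

$$
\eta=-0.0370\,\varepsilon^2+0.2929\,\varepsilon^3-0.4680\,\varepsilon^4 .
$$

The second-order term is negative, like the value in [5], whereas the estimate which includes the two new orders is positive, like the result of [7]. The estimates for $m=2$ and $m=3$ at $a=2$ are also positive, while [5] gives about $-0.037$ for both.

Unlike the coefficients, these numerical estimates are rough. For $m=3$ and $a=2.8$, close to the boundary of the pure region, we obtain $0.031$ instead of the pure value $0.038$. For $m=1$ and $a=2$ our estimate exceeds the result of [7] by about $0.03$. Moreover, for $m=1$, and for $m=2$ with $a>2.5$, the leading term of $X$ is negative, so the summation continues the FP from an unphysical region of small $\varepsilon$ and $\delta$. We have not resummed the stability matrix for these values of $m$.

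To conclude, the RG functions of the WH model are reduced in every order to index sums in a local theory. We have carried out these sums through three loops, and through four loops for $\gamma_\phi$. The same rules applied to the results of [11] would give six-loop series without further integration, which should permit more accurate estimates of $\eta$ and of the correction-to-scaling exponents in three dimensions.

**References**

[1] A. Weinrib and B. I. Halperin, Phys. Rev. B **27**, 413 (1983).

[2] J. Honkonen and M. Yu. Nalimov, J. Phys. A **22**, 751 (1989).

[3] A. L. Korzhenevskii, A. A. Luzhkov and W. Schirmacher, Phys. Rev. B **50**, 3661 (1994); A. L. Korzhenevskii, A. A. Luzhkov and H.-O. Heuer, Europhys. Lett. **32**, 19 (1995).

[4] E. Korutcheva and F. J. de la Rubia, Phys. Rev. B **58**, 5153 (1998).

[5] V. V. Prudnikov and A. A. Fedorenko, J. Phys. A **32**, L399 (1999); see also V. V. Prudnikov, P. V. Prudnikov and A. A. Fedorenko, Phys. Rev. B **62**, 8777 (2000).

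[6] M. Dudka, arXiv:1408.5863.

[7] H. G. Ballesteros and G. Parisi, Phys. Rev. B **60**, 12912 (1999).

[8] C. Chatelain, EPL **102**, 66007 (2013); W. Wang et al., arXiv:1908.01880; F. Chippari, M. Picco and R. Santachiara, arXiv:2301.13727.

[9] I. Jack and H. Osborn, arXiv:1806.08598.

[10] T. Steudtner, arXiv:2007.06591.

[11] A. Bednyakov and A. Pikelner, JHEP **04** (2021) 233.

[12] B. N. Shalaev, S. A. Antonenko and A. I. Sokolov, Phys. Lett. A **230**, 105 (1997).

[13] E. Brézin, J. C. Le Guillou and J. Zinn-Justin, Phys. Rev. B **10**, 892 (1974).

[14] A. N. Vasil'ev, Yu. M. Pis'mak and J. Honkonen, Theor. Math. Phys. **46**, 104 (1981); **47**, 465 (1981).

[15] B. I. Halperin, P. C. Hohenberg and S. Ma, Phys. Rev. Lett. **29**, 1548 (1972).

**Table 1:** Coefficients $c_{lj}$ in $\eta^{(l)}=\sum_jc_{lj}D^{l-j}E^j$. For $d=3$, $D=(4-a)/2$ and $E=(a-2)/2$.

| $m$ | $l$ | $j=0$ | $j=1$ | $j=2$ | $j=3$ | $j=4$ |
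|---|---|---|---|---|---|---|
| 1 | 2 | −0.03704 | 0.06481 | 0.01852 | | |
| 1 | 3 | 0.29287 | −0.08128 | 0.11626 | −0.00034 | |
| 1 | 4 | −0.46804 | −0.83148 | 0.31171 | −0.09531 | 0.00689 |
| 2 | 2 | 0.01020 | 0.04592 | 0.02041 | | |
| 2 | 3 | 0.11985 | −0.03415 | 0.10683 | 0.00104 | |
| 2 | 4 | −0.17492 | −0.30713 | 0.17970 | −0.09441 | 0.00801 |
| 3 | 2 | 0.01939 | 0.04224 | 0.02078 | | |
| 3 | 3 | 0.05937 | −0.00889 | 0.10178 | 0.00153 | |
| 3 | 4 | −0.10060 | −0.12140 | 0.10928 | −0.08693 | 0.00786 |

**Table 2:** The exponent $\nu=2/a$ and Padé estimates of $\eta$ for $d=3$.

| $a$ | $\nu$ | $\eta$ ($m=1$) | $\eta$ ($m=2$) | $\eta$ ($m=3$) |
|---|---|---|---|---|
| 2.8 | 0.714 | 0.027 | 0.031 | 0.031 |
| 2.6 | 0.769 | 0.030 | 0.033 | 0.031 |
| 2.4 | 0.833 | 0.037 | 0.038 | 0.033 |
| 2.2 | 0.909 | 0.051 | 0.046 | 0.036 |
| 2.0 | 1.000 | 0.076 | 0.059 | 0.041 |
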